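\documentclass[11pt]{article}
\usepackage[a4paper,margin=23mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{tikz}
\usepackage[font=footnotesize,width=.85\textwidth,labelfont=bf]{caption}

\newcommand{\Ch}{\mathsf{Child}}
\newcommand{\Nx}{\mathsf{Next}}
\newcommand{\Fol}{\mathsf{Fol}}
\newcommand{\Doc}{\mathsf{Doc}}
\newcommand{\SAT}{\textnormal{\textsc{Sat}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\pre}{pre}
\DeclareMathOperator{\post}{post}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\lca}{lca}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
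\newtheorem{fact}{Observation}

\begin{document}

\title{Satisfiability of Conjunctive Queries over Ordered Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conjunctive queries over trees describe an ordered tree in terms of node
labels and XPath axes. Such a description may be contradictory.
Bj\"orklund, Martens, and Schwentick determined for most sets of axes how
hard it is to detect this, but left open the combination of a descendant
axis with a sibling axis. Here we show that all six such pairs are
NP-complete, already for two labels and trees of depth four. This completes
the dichotomy between polynomial time and NP-completeness for all sets of
axes. We also classify queries without labels. For these, all axes except
next-sibling can be combined freely. A satisfiable query then has a unique
least assignment of depths, and a tree that realizes it can be constructed in
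cubic time as a hierarchy of strongly connected components.
\end{abstract}

\section{Introduction}

Partial descriptions of trees are used in several fields. In computational
linguistics they represent underspecified syntactic and semantic structure
\cite{Marcus:83,Cornell:94,Koller:01}. In phylogenetics they take the form of
constraints on last common ancestors \cite{Aho:81}. In database theory they
appear as conjunctive queries over XML documents \cite{Gottlob:06}, whose
atoms are label tests and the navigation axes of XPath. The first question
about such a description is whether any tree fits it. For a query, a negative
answer means that it is probably erroneous and need not be evaluated
\cite{Hidders:03,Lakshmanan:04}.

The trees in this contribution are finite, rooted, and ordered, and a node may
have any number of children. Each node carries exactly one label from an
alphabet $\Sigma$ that contains at least the two letters $0$ and $1$.

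\begin{definition}\label{def:axes}
The \emph{axes} are the following eight relations on the nodes of a tree.
We write $\Ch(u,v)$ if $v$ is a child of $u$, and $\Nx(u,v)$ if $v$ is the
sibling immediately to the right of $u$. The transitive closures of these
relations are $\Ch^+$ and $\Nx^+$, and their reflexive transitive closures are
$\Ch^*$ and $\Nx^*$. Finally, $\Doc(u,v)$ holds if $u$ comes strictly before
$v$ in preorder, and $\Fol(u,v)$ holds if $\Doc(u,v)$ but not $\Ch^+(u,v)$.
\end{definition}

These are the seven axes of \cite{Gottlob:06,BMS:11}, where $\Nx$ and $\Fol$
are called \emph{NextSibling} and \emph{Following}, together with the document
order $\Doc$.

\begin{definition}\label{def:query}
A \emph{query} $Q$ over a set $\cA$ of axes is a conjunction of atoms $A(x,y)$
with $A\in\cA$ and of label atoms $\ell(x)$ with $\ell\in\Sigma$. A
\emph{solution} $(T,h)$ consists of a tree $T$ and a map $h$, not necessarily
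injective, from the variables to the nodes of $T$ that makes all atoms true.
The problem $\SAT(\cA)$ asks whether a given query over $\cA$ has a solution.
Its restriction to queries without label atoms is $\SAT_0(\cA)$.
\end{definition}

If a node may carry several labels, as in \cite{Gottlob:06}, then label atoms
never conflict. In that model, therefore, $\SAT_0(\cA)$ is the satisfiability
problem for all queries.

Gottlob, Koch, and Schulz \cite{Gottlob:06} classified the evaluation problem
for all subsets of their seven axes, and Bj\"orklund, Martens, and Schwentick
\cite{BMS:11} did the same for containment. For satisfiability the picture
remained incomplete. Hidders \cite{Hidders:03} showed that
$\SAT(\{\Ch,\Ch^+\})$ is NP-complete. Most other sets of axes were classified
in \cite{BMS:11}, first published in 2007. The cases left open there combine
$\Ch^+$ or $\Ch^*$ with one of $\Nx$, $\Nx^+$, $\Nx^*$, and $\Fol$. Those with
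$\Fol$ are covered by the polynomial-time algorithm of Bodirsky and Kutz
\cite{BK:07} for Cornell's tree descriptions. That language has neither a
child nor a sibling relation, however, and to our knowledge the six pairs with
a sibling axis have remained open. Further hardness results are known when the
tree must conform to a schema \cite{Geerts:05,Benedikt:08,BMS:18} or when the
description fixes the number of children of a node \cite{Koller:01}. Neither
device is available here.

\begin{figure}[t]
\centering
\begin{tikzpicture}[level distance=10mm,
  level 1/.style={sibling distance=24mm},
  level 2/.style={sibling distance=12mm}]
\node at (0,0) {$r$}
  child {node {$a=p$}}
  child {node {$b=q$} child {node {$p'$}} child {node {$q'$}}};
\node at (7,0) {$r$}
  child {node {$a=p'$} child {node {$p$}} child {node {$q$}}}
  child {node {$b=q'$}};
\end{tikzpicture}
\caption{Write $x\sim y$ if $x$ and $y$ have a common descendant. In every
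solution of $\Nx(a,b)$, $\Nx(p,q)$, $\Nx(p',q')$, $a\sim p$, $q\sim p'$,
$q'\sim b$, exactly one of the pairs $(p,q)$ and $(p',q')$ coincides with
$(a,b)$. Both cases occur.}
\label{fig:choice}
\end{figure}

Our aim is to complete the classification, with and without labels.
Section~\ref{sect:rank} treats label-free queries that avoid $\Nx$. We
characterize their satisfiability in terms of the depths of the variables
alone and obtain a polynomial-time algorithm (Thm.~\ref{thm:rank}). In
contrast to \cite{BK:07}, it handles $\Ch$ and the sibling order. In
Section~\ref{sect:hard} we prove that all six open pairs are NP-complete
(Thms.~\ref{thm:next} and~\ref{thm:sib}). The reason is the hidden choice
shown in Fig.~\ref{fig:choice}. Section~\ref{sect:all} assembles the two
dichotomies (Thms.~\ref{thm:main} and~\ref{thm:main0}). It includes short
proofs of the known cases, which also cover $\Doc$ and the two-letter
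alphabet. We then discuss running times and show that depth differences
written in binary make the problem of Section~\ref{sect:rank} equivalent to
mean-payoff games (Thm.~\ref{thm:mpg}). We end with some open questions.

\section{Preliminaries}

\subsection{Notation}

Every node is an ancestor and a descendant of itself. Two nodes are
\emph{comparable}, in symbols $u\sim v$, if one is an ancestor of the other.
Equivalently, they have a common descendant. The last common ancestor is
denoted by $\lca$. We write $\dep(u)$ for the distance of $u$ from the root,
and $\pre(u)$ and $\post(u)$ for its ranks in preorder and postorder. A
\emph{row} is a sequence of consecutive siblings.

For incomparable nodes $u$ and $v$ exactly one of $\Fol(u,v)$ and $\Fol(v,u)$
holds. The first is the case if the child of $\lca(u,v)$ above $u$ is to the
left of the child above $v$. The relation $\Fol$ is transitive and is inherited
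by descendants in both arguments. Moreover,
\begin{equation}\label{eq:ranks}
\begin{aligned}
\pre(u)<\pre(v) &\iff \Fol(u,v)\text{ or }\Ch^+(u,v),\\
\post(u)<\post(v) &\iff \Fol(u,v)\text{ or }\Ch^+(v,u).
\end{aligned}
\end{equation}

The set of variables is always $V$. We put $n=|V|$ and let $m$ be the total
number of variables and atoms. It is convenient to divide the axes into five
groups:
\[
\cN=\{\Nx\},\quad \cC=\{\Ch\},\quad \cS=\{\Nx^+,\Nx^*\},\quad
\cF=\{\Fol,\Doc\},\quad \cD=\{\Ch^+,\Ch^*\}.
\]
Atoms with an axis in $\cN\cup\cS$ are \emph{sibling atoms}.

\subsection{Basic Properties of Solutions}

\begin{fact}\label{obs:pad}
Adding a new root above a tree, or giving a node a new first or last child,
changes neither the axes nor the differences of depths between the old nodes.
\end{fact}

In particular, we may always assume that no variable is mapped to the root.
Solutions can also be made small.

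\begin{lemma}\label{lem:np}
$\SAT(\cA)$ is in NP for every set $\cA$ of axes.
\end{lemma}
\begin{proof}
Let $(T,h)$ be a solution and let $M$ be the closure of $h(V)$ under $\lca$.
Then $|M|<2n$, and we may assume that $\lca(M)$ is the root. Delete all nodes
that have no descendant in $M$. Whenever this makes two siblings adjacent that
were not adjacent before, insert a leaf between them. Every inner node outside
$M$ now has exactly one child. Shorten each maximal path of such nodes to a
single node. These steps preserve all axes on $M$, and the resulting tree has
at most $3|M|$ nodes.
\end{proof}

The axes in $\cF$ can simulate a descendant axis as soon as $\Ch$ or $\Nx$ is
present.

\begin{lemma}\label{lem:sim}
Let $P\in\{\Ch,\Nx\}$ and $F\in\cF$. There is a $D\in\cD$ such that
$\SAT(\{P,D\})$ reduces in linear time to $\SAT(\{P,F\})$. The reduction adds
no label atoms.
\end{lemma}
\begin{proof}
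Consider the following implications, which hold in every tree:
\begin{align*}
\Ch(x,s)\wedge\Ch(x,t)\wedge F(s,y)\wedge F(y,t)&\implies\Ch^+(x,y),\\
\Nx(x,t)\wedge\Doc(x,y)\wedge\Doc(y,t)&\implies\Ch^+(x,y),\\
\Nx(s,x)\wedge\Nx(x,t)\wedge\Fol(s,y)\wedge\Fol(y,t)&\implies\Ch^*(x,y).
\end{align*}
The first two hold because the descendants of $x$ form an interval in preorder
that starts with $x$ and is followed directly by the next sibling of $x$, if
there is one. In the third, the premise gives $\pre(x)\le\pre(y)$ and
$\post(y)\le\post(x)$.

Replace each atom $D(x,y)$ by the appropriate premise, using fresh variables
$s$ and $t$. A solution of the new query solves the old one. Conversely, take
a solution of the old query, add a new root, and then give every node a new
first and a new last child. By Observation~\ref{obs:pad} this is still a
solution. For $s$ and $t$ choose the two new children of $h(x)$ in the first
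case, and the siblings adjacent to $h(x)$ in the other two.
\end{proof}

\section{Rank Systems}\label{sect:rank}

\emph{Labels play no role in this section.}

\subsection{Preorder, Postorder, and Depth}

Nodes of XML documents are commonly encoded by their preorder and postorder
ranks, see e.g.\ \cite{Grust:02}. We use these two ranks and the depth as a
constraint language.

\begin{definition}
A \emph{rank system} on $V$ is a conjunction of \emph{order atoms}
\[
\pre(x)\le\pre(y),\quad \post(x)\le\post(y),\quad
\pre(x)<\pre(y),\quad \post(x)<\post(y)
\]
and of \emph{depth atoms} $\dep(y)\ge\dep(x)+c$ with $c\in\mathbb{Z}$. Order
atoms with $\le$ are \emph{weak}, the others are \emph{strict}. We write $W$
for the maximum of $1$ and all constants $c$.
\end{definition}

Solutions are defined as for queries.

\begin{lemma}\label{lem:translate}
A label-free query without $\Nx$-atoms can be translated in linear time into a
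rank system with $W=1$ and at most $2n$ variables. Every solution of the rank
system solves the query. Every solution of the query extends to a solution of
the rank system after a new root has been added.
\end{lemma}
\begin{proof}
For each connected component $K$ of the graph formed by the sibling atoms,
introduce a variable $z_K$ and the atoms $\Ch(z_K,x)$ for $x\in K$. The members
of $K$ have a common parent in any solution that avoids the root, so nothing
is lost. We can now replace $\Nx^*(x,y)$ by $\pre(x)\le\pre(y)$ and
$\Nx^+(x,y)$ by $\pre(x)<\pre(y)$. The atom $\Doc(x,y)$ is already an order
atom. By~\eqref{eq:ranks},
\begin{align*}
\Fol(x,y)&\iff \pre(x)<\pre(y)\text{ and }\post(x)<\post(y),\\
\Ch^+(x,y)&\iff \pre(x)<\pre(y)\text{ and }\post(y)<\post(x),\\
\Ch^*(x,y)&\iff \pre(x)\le\pre(y)\text{ and }\post(y)\le\post(x).
\end{align*}
Finally, $\Ch(x,y)$ is the conjunction of $\Ch^+(x,y)$ and
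$\dep(x)\ge\dep(y)-1$.
\end{proof}

\begin{definition}
Consider an order atom with $x$ on its left-hand side and $y$ on its right-hand
side. Its \emph{arc} is $(x,y)$. Its \emph{guard} $g$ and its \emph{partner}
$p$ are given by $(g,p)=(y,x)$ for a preorder atom and by $(g,p)=(x,y)$ for a
postorder atom. The digraph $G$ has vertex set $V$ and the arcs of all order
atoms.
\end{definition}

Negating~\eqref{eq:ranks} splits every order atom into a horizontal and a
vertical requirement.

\begin{fact}\label{obs:atom}
An order atom with arc $(x,y)$, guard $g$, and partner $p$ holds in $(T,h)$ if
and only if both of the following are true.
\begin{description}
\item[\textnormal{(H)}] $\Fol(h(y),h(x))$ does not hold.
\item[\textnormal{(V)}] If $h(g)$ is an ancestor of $h(p)$, then the atom is
weak and $h(g)=h(p)$.
\end{description}
\end{fact}

\subsection{Necessary Conditions}

The \texttt{BUILD} algorithm of Aho et al.\ \cite{Aho:81} keeps together only
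those leaves that are forced into a common subtree. For ordered trees,
Bodirsky and Kutz \cite{BK:07} find such sets as strongly connected
components, or \emph{strong components} for short. Depth atoms link different
subtrees, so these cannot be treated one at a time. We therefore regard the
depths as the unknowns and form the strong components for all levels at once.

For $d\colon V\to\{1,2,\dots\}$ and $t\ge1$, let $G_t(d)$ be the subgraph of
$G$ induced by $\{x\mid d(x)\ge t\}$. We write $x\approx^d_t y$ if $x$ and $y$
both belong to $G_t(d)$ and lie in the same strong component. Note that
\begin{equation}\label{eq:mono}
d\le d'\ \text{ and }\ x\approx^d_t y\quad\text{imply}\quad x\approx^{d'}_t y,
\end{equation}
where functions are compared pointwise.

\begin{definition}\label{def:adm}
A function $d\colon V\to\{1,2,\dots\}$ is \emph{admissible} if it satisfies
the following two conditions.
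\begin{description}
\item[\textnormal{(A1)}] $d(y)\ge d(x)+c$ for every depth atom
$\dep(y)\ge\dep(x)+c$.
\item[\textnormal{(A2)}] If an order atom has guard $g$ and partner $p$ with
$g\approx^d_{d(g)}p$, then it is weak and $d(p)=d(g)$.
\end{description}
\end{definition}

\begin{lemma}\label{lem:nec}
Let $(T,h)$ be a solution of a rank system in which no variable is mapped to
the root. Then $d=\dep\circ h$ is admissible.
\end{lemma}
\begin{proof}
Condition (A1) is immediate. For $d(x)\ge t$ let $a_t(x)$ be the ancestor of
$h(x)$ of depth $t$. The nodes of depth $t$ are linearly ordered by $\Fol$. Let
$(x,y)$ be an arc of $G_t(d)$. Then $\Fol(a_t(y),a_t(x))$ is impossible, since
it would imply $\Fol(h(y),h(x))$, contrary to (H). Thus $a_t$ is non-decreasing
along the arcs of $G_t(d)$, and hence constant on each strong component.

Now suppose that $g\approx^d_t p$ for $t=d(g)$. Then $h(g)=a_t(g)=a_t(p)$ is an
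ancestor of $h(p)$. By (V) the atom is weak and $h(g)=h(p)$, which gives (A2).
\end{proof}

\subsection{Sufficient Conditions}

Since $G_{t+1}(d)$ is a subgraph of $G_t(d)$, the strong components of these
digraphs form a hierarchy. We turn it into an ordered tree $T(d)$. Its nodes
are a root and the pairs $(t,C)$, where $t\ge1$ and $C$ is a strong component
of $G_t(d)$. The parent of $(1,C)$ is the root. The parent of $(t+1,C)$ is the
unique node $(t,C')$ with $C\subseteq C'$. For each $t$ we fix a topological
order of the strong components of $G_t(d)$, so that arcs between different
components point forward, and we arrange siblings of depth $t$ from left to
right in this order. Finally, $h_d(x)$ is the node $(d(x),C)$ with $x\in C$.

\begin{lemma}\label{lem:suf}
If $d$ is admissible, then $(T(d),h_d)$ is a solution and $\dep\circ h_d=d$.
\end{lemma}
\begin{proof}
The node $(t,C)$ has depth $t$. Hence $\dep\circ h_d=d$, and the depth atoms
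hold by (A1). For $1\le t\le d(x)$, the ancestor of $h_d(x)$ of depth $t$ is
the node $(t,C)$ with $x\in C$. Consider an order atom with arc $(x,y)$, guard
$g$, and partner $p$.

(H) There is nothing to show if $h_d(x)\sim h_d(y)$. Otherwise let $t-1$ be the
depth of their last common ancestor. Then $x$ and $y$ belong to different
strong components $C$ and $C'$ of $G_t(d)$, and $(t,C)$ and $(t,C')$ are
siblings. The arc $(x,y)$ places $C$ before $C'$. Thus $\Fol(h_d(x),h_d(y))$,
and (H) follows.

(V) If $h_d(g)$ is an ancestor of $h_d(p)$, then $g\approx^d_{d(g)}p$. By (A2)
the atom is weak and the two nodes have the same depth. Hence they are equal.

The atom therefore holds by Observation~\ref{obs:atom}.
\end{proof}

\subsection{Least Depths}

It remains to find an admissible function. Call a variable \emph{deficient}
for $d$ if it is the variable $y$ of a depth atom that violates (A1), or the
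guard of an order atom that violates (A2). Thus $d$ is admissible exactly if no
variable is deficient.

\begin{lemma}\label{lem:raise}
Let $d'$ be admissible and $d\le d'$. If $v$ is deficient for $d$, then
$d(v)<d'(v)$.
\end{lemma}
\begin{proof}
If $d$ violates the atom $\dep(v)\ge\dep(x)+c$, then
$d(v)<d(x)+c\le d'(x)+c\le d'(v)$. Otherwise $v$ is the guard of an order atom
that violates (A2). Let $p$ be its partner and $t=d(v)$, so that
$v\approx^d_t p$. Assume that $d'(v)=t$. By~\eqref{eq:mono} we have
$v\approx^{d'}_t p$. Since $d'$ is admissible, the atom is weak and $d'(p)=t$.
But then $t\le d(p)\le d'(p)=t$, so the atom satisfies (A2) for $d$; a
contradiction.
\end{proof}

\begin{lemma}\label{lem:bound}
If an admissible function exists, then there is one whose values are at most
$nW$.
\end{lemma}
\begin{proof}
Choose an admissible $d$ with minimum sum. Condition (A2) depends only on the
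relative order of the values of $d$. The smallest value is therefore $1$, since
otherwise all values could be lowered by one. Suppose that two consecutive
values $s<s'$ of $d$ satisfy $s'-s>W$. Lower all values that are at least $s'$
by one. This preserves the relative order. It decreases $d(y)-d(x)$ only if
$d(x)\le s$ and $d(y)\ge s'$, and then the new difference is still at least
$W$. Hence (A1) is preserved as well, contrary to the choice of $d$. All values
are thus at most $1+(n-1)W\le nW$.
\end{proof}

We can now raise the depths step by step, as is familiar from max-closed
constraints \cite{Jeavons:95,Bezem:08}.

\begin{theorem}\label{thm:rank}
A rank system has a solution if and only if it has an admissible function. In
this case there is a unique pointwise least admissible function $d^*$, and
$(T(d^*),h_{d^*})$ is a solution. One can decide solvability and construct this
solution in time polynomial in $m$ and $W$. In particular, $\SAT_0(\cA)$ is in
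P whenever $\Nx\notin\cA$.
\end{theorem}
\begin{proof}
The equivalence follows from Observation~\ref{obs:pad} and
Lemmas~\ref{lem:nec} and~\ref{lem:suf}. Start with the constant function $d=1$.
As long as some variable is deficient, increase its value by one. By
Lemma~\ref{lem:raise}, the inequality $d\le d'$ is maintained for every
admissible $d'$. If a value exceeds $nW$, then no admissible function exists by
Lemma~\ref{lem:bound}. Otherwise the process stops at an admissible function
below all others. In either case there are at most $n^2W$ steps, each of
polynomial cost. The last statement follows from Lemma~\ref{lem:translate}.
\end{proof}

\section{Descendants and Siblings}\label{sect:hard}

\emph{In this section we fix an axis $D\in\cD$.}

\subsection{Chains of Links}

We allow atoms $x\sim y$ in queries. Each of them can be replaced by
$D(x,z)\wedge D(y,z)$ with a fresh variable $z$, without affecting
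satisfiability. Indeed, nodes with a common descendant are comparable.
Conversely, for comparable nodes we can map $z$ to a new last child of the
lower one. When a solution is fixed, we use the same symbol for a variable and
its image.

Fix a node $r$ of a tree. We call its children the \emph{top nodes} and number
them from left to right by consecutive integers. For a proper descendant $v$ of
$r$, let $\pi(v)$ be the number of the top node that is an ancestor of $v$. A
\emph{link} is a pair $(p,q)$ of nodes with $\Nx^+(p,q)$. It is a \emph{top
link} if $p$ and $q$ are top nodes. A \emph{chain} from $u$ to $v$ is a
sequence of links $(p_1,q_1),\dots,(p_k,q_k)$ such that $u\sim p_1$,
$q_i\sim p_{i+1}$ for $i<k$, and $q_k\sim v$.

\begin{lemma}\label{lem:chain}
Consider a chain between two proper descendants $u$ and $v$ of $r$. Then all
$p_i$ and $q_i$ are proper descendants of $r$, and
\[
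\pi(u)=\pi(p_1)\le\pi(q_1)=\pi(p_2)\le\dots\le\pi(q_k)=\pi(v).
\]
Moreover, $\pi(p_i)<\pi(q_i)$ if and only if $(p_i,q_i)$ is a top link.
\end{lemma}
\begin{proof}
For each node $w$ put
\[
(\lambda(w),\rho(w))=
\begin{cases}
(\pi(w),\pi(w))&\text{if $w$ is a proper descendant of $r$},\\
(-\infty,+\infty)&\text{if $w$ is an ancestor of $r$},\\
(-\infty,-\infty)&\text{if }\Fol(w,r),\\
(+\infty,+\infty)&\text{if }\Fol(r,w).
\end{cases}
\]
If $w\sim w'$, then $\lambda(w)\le\rho(w')$. This is trivial if one of the two
is an ancestor of $r$, and otherwise both receive the same pair.

Next we show that $\rho(p)\le\lambda(q)$ for every link $(p,q)$. If
$\Fol(p,r)$, then $\rho(p)=-\infty$. If $p$ is an ancestor of $r$ or
$\Fol(r,p)$, then $\Fol(p,q)$ implies $\Fol(r,q)$, so $\lambda(q)=+\infty$. If
$p$ is a proper descendant of $r$, then so is $q$. In that case
$\pi(p)<\pi(q)$ if their parent is $r$, and $\pi(p)=\pi(q)$ otherwise.

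Along the chain we obtain
$\pi(u)\le\rho(p_1)\le\lambda(q_1)\le\rho(p_2)\le\dots\le\lambda(q_k)\le\pi(v)$.
All these values are thus finite, so all $p_i$ and $q_i$ are proper descendants
of $r$. Comparable proper descendants of $r$ have the same value of $\pi$, and
the claims follow.
\end{proof}

Links that are not needed as top links can be hidden further down. Let
$B_1,\dots,B_j$ be disjoint lists of variables. To \emph{park} them below a
node $w$, we map the members of $B_1$, in order, to new last children of $w$.
For each $i<j$ we then map the members of $B_{i+1}$ to new children of the last
member of $B_i$. The new nodes receive the labels required of their variables.

\begin{fact}\label{obs:park}
After parking, each $B_i$ occupies a row, all its members are comparable with
$w$, and for $i<j$ its last member is comparable with the first member of
$B_{i+1}$. Atoms that were satisfied before remain satisfied.
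\end{fact}

\subsection{The Next Sibling}

Let $\Nx^k(p,q)$ abbreviate a path of $k$ $\Nx$-atoms through fresh variables.
Such a link of \emph{length} $k$ increases $\pi$ either by $0$ or by $k$. For
$k,l\ge1$, let $L_{k,l}(x,y)$ stand for
\[
x\sim p\ \wedge\ \Nx^k(p,q)\ \wedge\ q\sim p'\ \wedge\ \Nx^l(p',q')\ \wedge\
q'\sim y,
\]
where all variables other than $x$ and $y$ are fresh.

\begin{theorem}\label{thm:next}
$\SAT_0(\{D,\Nx\})$ is NP-complete for both $D\in\cD$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:np} it suffices to prove hardness. We reduce from
3-colorability. Given a graph $H$, orient its edges arbitrarily. The query
consists of $\Nx^5(a,b)$, of
\[
L_{1,1}(a,x_v)\ \wedge\ \Nx^2(x_v,z_v)\ \wedge\ \Nx(z_v,y_v)\ \wedge\
L_{1,1}(y_v,b)
\]
for every vertex $v$, and of $L_{1,3}(x_u,z_v)$ for every edge $(u,v)$.

Suppose that the query has a solution. Let $r$ be the parent of $a$, and number
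the top nodes so that $\pi(a)=0$ and $\pi(b)=5$. The atoms for a vertex $v$
give a chain from $a$ to $b$ whose links have lengths $1,1,3,1,1$. By
Lemma~\ref{lem:chain}, the lengths of its top links sum to $5$. Hence
$(x_v,y_v)$ is a top link. Therefore $c(v):=\pi(x_v)$ lies in $\{0,1,2\}$ and
$\pi(z_v)=c(v)+2$. For an edge $(u,v)$, the same lemma yields
$c(v)+2-c(u)\in\{0,1,3,4\}$, and so $c(u)\ne c(v)$.

Conversely, let $c$ be a proper coloring with colors $0,1,2$. Start with a root
that has children $w_0,\dots,w_5$. Map the path from $a$ to $b$ onto this row,
and the path from $x_v$ to $y_v$ onto $w_{c(v)},\dots,w_{c(v)+3}$. Each
subquery $L_{k,l}(x,y)$ now has $x=w_i$ and $y=w_j$ with
$j-i\in\{0,k,l,k+l\}$. Choose a subset of its two links whose lengths sum to
$j-i$, and lay the chosen links end to end from $w_i$ to $w_j$. If the first
link is not chosen, park the links that are not chosen below $w_i$. If only
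the first link is chosen, park the second below $w_j$. By
Observation~\ref{obs:park} all atoms hold.
\end{proof}

\subsection{The Sibling Order}

Links have no fixed lengths if only $\Nx^+$ or $\Nx^*$ is available. A chain
between distinct top nodes still contains at least one top link, however, and
labels can prevent a link from being a top link.

\begin{theorem}\label{thm:sib}
$\SAT(\{D,S\})$ is NP-complete for all $D\in\cD$ and $S\in\cS$.
\end{theorem}
\begin{proof}
Again only hardness has to be shown. First let $S=\Nx^+$. We reduce from 3-SAT.
The query contains $\Nx^+(a,b)$, and $\Nx^+(b,x_i)$ for each propositional
variable $X_i$. Consider an occurrence $o$ of a literal $X_i$ or $\neg X_i$.
Put $\ell_o=1$ in the first case and $\ell_o=0$ in the second. For each such
$o$ we add
\begin{gather}
\Nx^+(p_o,z_o)\ \wedge\ \Nx^+(z_o,q_o)\ \wedge\ 0(z_o)\ \wedge\ 1(s_o)\
\wedge\ \ell_o(t'_o),\label{eq:occ}\\
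z_o\sim s_o\ \wedge\ \Nx^+(s_o,s'_o)\ \wedge\ s'_o\sim t_o\ \wedge\
\Nx^+(t_o,t'_o)\ \wedge\ t'_o\sim x_i.\label{eq:wire}
\end{gather}
For each clause, with occurrences $o_1,o_2,o_3$, we add
\begin{equation}\label{eq:clause}
a\sim p_{o_1}\ \wedge\ q_{o_1}\sim p_{o_2}\ \wedge\ q_{o_2}\sim p_{o_3}\
\wedge\ q_{o_3}\sim b.
\end{equation}

Suppose that the query has a solution, and let $r$ be the parent of $a$. Then
$a$, $b$, and all $x_i$ are top nodes. Let $X_i$ be true if and only if $x_i$
has label $1$. For any clause, \eqref{eq:occ} and~\eqref{eq:clause} give a
chain from $a$ to $b$. Since $\pi(a)<\pi(b)$, Lemma~\ref{lem:chain} shows that
one of its links $(p_o,q_o)$ is a top link. Let $X_i$ be the variable of $o$.
Then $z_o$ is a top node, and
\[
\pi(z_o)<\pi(q_o)\le\pi(b)<\pi(x_i).
\]
The chain~\eqref{eq:wire} therefore contains a top link as well. If this were
$(s_o,s'_o)$, then the comparable top nodes $z_o$ and $s_o$ would coincide,
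although their labels differ. Thus $(t_o,t'_o)$ is a top link and $t'_o=x_i$.
Hence $x_i$ has label $\ell_o$, and the literal $o$ satisfies the clause.

Conversely, take a satisfying assignment. Start with a root whose children
$w_0,\dots,w_4$ have the labels $1,0,1,0,1$. Put $a=w_0$ and $b=w_2$. Put
$x_i=w_4$ if $X_i$ is true, and $x_i=w_3$ otherwise. In each clause select one
occurrence of a true literal, and map its list $(p_o,z_o,q_o)$ to
$(w_0,w_1,w_2)$. Park the lists of the earlier occurrences in the clause below
$w_0$, and those of the later ones below $w_2$. This
satisfies~\eqref{eq:clause}. It remains to place the two links
of~\eqref{eq:wire} for each occurrence $o$, with variable $X_i$.

\smallskip\noindent\textit{Case A: $o$ is selected.} Park $(s_o,s'_o)$ below
$z_o=w_1$, and put $(t_o,t'_o)=(w_1,x_i)$. The node $x_i$ has label $\ell_o$
because the literal is true.

\smallskip\noindent\textit{Case B: $o$ is not selected.} Then $z_o$ is a
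descendant of some $w\in\{w_0,w_2\}$, and $w$ has label $1$. Put
$(s_o,s'_o)=(w,x_i)$, and park $(t_o,t'_o)$ below $x_i$.

\smallskip
In both cases \eqref{eq:occ} and~\eqref{eq:wire} hold by
Observation~\ref{obs:park}. This settles $S=\Nx^+$.

For $S=\Nx^*$, replace each atom $\Nx^+(x,y)$ by
\[
\Nx^*(x,e)\wedge\Nx^*(e,f)\wedge\Nx^*(f,y)\wedge 0(e)\wedge 1(f)
\]
with fresh variables $e$ and $f$. These atoms force $e\ne f$ and hence imply
$\Nx^+(x,y)$. Conversely, a solution of the original query extends to one of
the new query once two leaves with labels $0$ and $1$ have been inserted
between any two adjacent siblings.
\end{proof}

In both constructions at most two lists are parked at a time, and the
witnesses for $\sim$ need one further level. Both queries have linear size.
Under the exponential time hypothesis (ETH), neither 3-SAT nor 3-colorability
can be solved in time subexponential in the number of clauses or edges
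\cite{IPZ:01}. Thus we have

\begin{corollary}\label{cor:depth}
The problems in Theorems~\ref{thm:next} and~\ref{thm:sib} remain NP-hard when
only trees of depth at most four are allowed. Under the ETH they cannot be
solved in time $2^{o(m)}$.
\end{corollary}

\section{Arbitrary Sets of Axes}\label{sect:all}

For labeled queries without $\Doc$, the complexities stated in the next three
lemmas are known from \cite{Hidders:03,BMS:11,BK:07}. We give proofs in the
form needed here.

\subsection{Further Hard Pairs}

\begin{lemma}\label{lem:succ}
For $P\in\{\Ch,\Nx\}$, both $\SAT(\{P,P^+\})$ and $\SAT(\{P,P^*\})$ are
NP-hard.
\end{lemma}
\begin{proof}
Call $u$ the predecessor of $v$ if $P(u,v)$. A node has at most one
predecessor. Let $H$ be a graph with edges $e_1,\dots,e_k$. Take variables
$a_0,\dots,a_4$ with the atoms $P(a_{i+1},a_i)$. For each vertex $v$ take
variables $y_{v,0},\dots,y_{v,3k}$ with the atoms $P(y_{v,i+1},y_{v,i})$, and
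add
\[
P^+(a_4,y_{v,0})\wedge P^+(y_{v,0},a_0)\qquad\text{or}\qquad
P^*(a_3,y_{v,0})\wedge P^*(y_{v,0},a_1),
\]
respectively. These atoms say that there is a $c(v)\in\{1,2,3\}$ such that
each $y_{v,i}$ is the $(c(v)+i)$-th predecessor of $a_0$. Every choice of $c$
can be realized on a single path or row. For each edge $e_j=uv$, add the atoms
$0(y_{u,3j})$ and $1(y_{v,3j})$. Label atoms of different edges refer to
different nodes, and those of $e_j$ conflict exactly if $c(u)=c(v)$. The query
is therefore satisfiable if and only if $H$ is 3-colorable.
\end{proof}

\subsection{Tractable Sets}

\begin{lemma}\label{lem:rows}
The problems $\SAT_0(\cN\cup\cC\cup\cS)$, $\SAT(\cN\cup\cC)$,
$\SAT(\cC\cup\cS)$, and $\SAT(\cS\cup\cF)$ are in P.
\end{lemma}
\begin{proof}
Let $Q$ be a query over $\cN\cup\cC\cup\cS$. Compute the smallest equivalence
relations $\equiv$ and $\asymp$ on $V$ that obey two rules. First,
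$x\asymp y$ if $x\equiv y$ or if $x$ and $y$ are joined by a sibling atom.
Second, $x\equiv x'$ if $Q$ contains atoms $\Ch(x,y)$ and $\Ch(x',y')$ with
$y\asymp y'$. For a $\asymp$-class $K$, let $Q_K$ consist of the sibling and
label atoms on $K$, with $\equiv$-equivalent variables identified. By
minimality of $\asymp$, the sibling atoms connect all variables of $Q_K$. Let
$H$ be the digraph on the $\asymp$-classes that has an arc, possibly a loop,
from the class of $x$ to the class of $y$ for each atom $\Ch(x,y)$.

We claim that $Q$ is satisfiable if and only if $H$ is acyclic and each $Q_K$
can be satisfied within a row. In a solution that avoids the root, the
relations ``same node'' and ``same parent'' obey both rules, and hence contain
$\equiv$ and $\asymp$. Since the depth increases along the arcs of $H$, the
conditions are necessary. Conversely, take a separate row for each $Q_K$. All
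$x$ that occur in an atom $\Ch(x,y)$ with $y\in K$ are $\equiv$-equivalent, and
so are mapped to one node. Append the row of $K$ to the children of this node,
or to the children of a common new root if there is no such $x$. As $H$ is
acyclic, we obtain a tree, and it satisfies $Q$.

Satisfiability within a row is easy to decide in the three cases at hand.
\begin{itemize}
\item[(i)] Without labels, the atoms are difference constraints on integer
positions and can be solved by a shortest path computation.
\item[(ii)] If $\Nx$ is the only sibling axis, then connectedness determines
the positions up to a common shift. It remains to check the atoms.
\item[(iii)] If $\Nx$ does not occur, regard the sibling atoms as arcs. The
variables of a strong component must coincide. Hence no component may contain
a $\Nx^+$-atom or two different labels. If none does, a topological order of
the components is the desired row.
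\end{itemize}

Finally, let $Q$ be a query over $\cS\cup\cF$, and obtain $Q'$ by replacing
$\Fol$ and $\Doc$ with $\Nx^+$. A solution of $Q'$ solves $Q$. Conversely,
listing the nodes of a solution of $Q$ in preorder gives a row that satisfies
$Q'$. Thus (iii), which does not use connectedness, decides $Q$.
\end{proof}

The last tractable case is contained in the result of Bodirsky and Kutz
\cite{BK:07}, whose method we follow.

\begin{lemma}\label{lem:bk}
$\SAT(\cF\cup\cD)$ is in P.
\end{lemma}
\begin{proof}
We recurse on induced subqueries of $Q$, all of which are satisfiable if $Q$
is. The empty query is trivial. Form a digraph on $V$ with an arc $(x,y)$ for
each atom $A(x,y)$, and with the additional arc $(y,x)$ if $A\in\cD$. If it is
not strongly connected, solve the subqueries on its strong components and
place the resulting trees in topological order below a new root. The atoms
between different components have their axes in $\cF$ and are satisfied.

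Now let the digraph be strongly connected. Call a non-empty set $R\subseteq V$
\emph{free} if at most one label is required on $R$, if no atom $\Fol(x,y)$ has
$x\in R$, and if every atom $A(x,y)$ with $y\in R$ has $A=\Ch^*$ and $x\in R$.
For free $R$, any solution of the subquery on $V\setminus R$ extends to $Q$ by
mapping $R$ to a new root.

Suppose that $(T,h)$ solves $Q$, and let $u=\lca(h(V))$. If $u\notin h(V)$,
then $h(V)$ meets the subtrees of at least two children of $u$. No arc leaves
the set of variables in the rightmost of these subtrees, which contradicts
strong connectedness. Hence $h^{-1}(u)$ is non-empty, and it is free because
$u$ is an ancestor of all of $h(V)$. We may therefore reject $Q$ if there is no
free set. If $R$ is free and $y\in R$, then the set of variables from which $y$
is reachable along $\Ch^*$-atoms is free as well. So only $n$ candidates have
to be tested. The recursion consists of $O(n)$ calls.
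\end{proof}

\subsection{Classification}

The pieces combine to give our two main results.

\begin{theorem}\label{thm:main}
Let $\cA$ be a set of axes. If $\cA$ is contained in one of
\begin{gather*}
\{\Nx,\Ch\},\qquad \{\Ch,\Nx^+,\Nx^*\},\\
\{\Nx^+,\Nx^*,\Fol,\Doc\},\qquad \{\Fol,\Doc,\Ch^+,\Ch^*\},
\end{gather*}
then $\SAT(\cA)$ is in P. Otherwise it is NP-complete, already for
$\Sigma=\{0,1\}$.
\end{theorem}
\begin{proof}
The four sets are the unions of two consecutive groups in the sequence
$\cN,\cC,\cS,\cF,\cD$. They are tractable by Lemmas~\ref{lem:rows}
and~\ref{lem:bk}. Any other $\cA$ meets two groups that are not consecutive,
and there are six such pairs. Theorem~\ref{thm:next} gives hardness for
$(\cN,\cD)$, Theorem~\ref{thm:sib} for $(\cS,\cD)$, and Lemma~\ref{lem:succ}
for $(\cN,\cS)$ and $(\cC,\cD)$. In each case this holds for every choice of
one axis from either group. Lemma~\ref{lem:sim} then yields hardness for
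$(\cN,\cF)$ and $(\cC,\cF)$. Membership in NP is Lemma~\ref{lem:np}.
\end{proof}

\begin{theorem}\label{thm:main0}
If $\cA$ contains $\Nx$ and at least one of $\Ch^+$, $\Ch^*$, $\Fol$, and
$\Doc$, then $\SAT_0(\cA)$ is NP-complete. Otherwise it is in P.
\end{theorem}
\begin{proof}
The first statement follows from Theorem~\ref{thm:next} and
Lemmas~\ref{lem:np} and~\ref{lem:sim}. In the remaining cases either
$\Nx\notin\cA$ or $\cA\subseteq\cN\cup\cC\cup\cS$, and we apply
Theorem~\ref{thm:rank} or Lemma~\ref{lem:rows}.
\end{proof}

\section{Algorithmic Considerations}

Algorithm~\ref{alg:least} summarizes the procedure from the proof of
Theorem~\ref{thm:rank}. We first bound its running time and then consider
labels and large constants.

\begin{algorithm}
\caption{Solution of a rank system with least depths}
\label{alg:least}
\begin{algorithmic}
\REQUIRE A rank system on $V$.
\STATE $d(x)\leftarrow1$ for all $x\in V$
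\STATE compute the strong components of $G_1(d)=G$
\WHILE{some variable $v$ is deficient for $d$}
  \STATE $d(v)\leftarrow d(v)+1$
  \IF{$d(v)>nW$}
    \STATE \textbf{return} ``no solution''
  \ENDIF
  \STATE recompute the strong components of $G_{d(v)}(d)$
\ENDWHILE
\STATE \textbf{return} $(T(d),h_d)$
\end{algorithmic}
\end{algorithm}

\paragraph{Running time.}
We store the strong component of each variable in each $G_t(d)$ in a table of
size $O(n^2W)$. A deficient variable can then be found in $O(m)$ time. Raising
$d(v)$ from $t$ to $t+1$ changes only $G_{t+1}(d)$, whose strong components and
their topological order can be recomputed in $O(m)$ time \cite{Tarjan:72}.
There are at most $n^2W$ iterations, and $T(d)$ can be read off the table.
Together with Lemma~\ref{lem:translate} this gives

\begin{proposition}\label{prop:time}
Algorithm~\ref{alg:least} runs in $O(n^2Wm)$ time. A label-free query without
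$\Nx$-atoms can be solved, or recognized as unsatisfiable, in $O(n^2m)$ time.
\end{proposition}

\paragraph{Few labels.}
In the absence of $\Nx$, the hard cases of Theorem~\ref{thm:main} are
fixed-parameter tractable in the number of labeled variables.

\begin{corollary}\label{cor:fpt}
Let $Q$ be a query without $\Nx$-atoms in which $k$ variables occur in label
atoms. Then satisfiability of $Q$ can be decided in $O(k!\,n^2m)$ time.
\end{corollary}
\begin{proof}
Reject if two different labels are required of one variable. Otherwise
translate the binary atoms by Lemma~\ref{lem:translate}. For each ordering
$x_1,\dots,x_k$ of the labeled variables, add the atoms
$\pre(x_i)\le\pre(x_{i+1})$, made strict where the two labels differ, and run
Algorithm~\ref{alg:least}. If $Q$ has a solution, then sorting the labeled
variables by preorder gives an ordering that succeeds. Conversely, a solution
of one of these rank systems maps variables with different labels to different
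nodes. The tree can thus be labeled as required.
\end{proof}

\paragraph{Constants in binary.}
The running time in Proposition~\ref{prop:time} is only pseudo-polynomial if
the constants are written in binary. The \emph{max-atom problem}
\cite{Bezem:08} asks whether a system of inequalities $z\le\max(x,y)+c$, with
integer constants in binary, has an integer solution. It is polynomial-time
equivalent to deciding mean-payoff games \cite{Moehring:04,Atserias:11}.

\begin{theorem}\label{thm:mpg}
Solvability of rank systems with constants in binary is polynomial-time
equivalent to the max-atom problem.
\end{theorem}
\begin{proof}
After a change of signs we may work with inequalities $z\ge\min(x,y)+c$. Their
solutions are invariant under a common shift of all unknowns.

Given such a system, use its unknowns as variables. For each inequality
introduce fresh variables $x',y',w,w'$ and the order atoms
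\[
\pre(x')<\pre(w),\quad \post(w)<\post(y'),\quad
\pre(y')<\pre(w'),\quad \post(w')<\post(x').
\]
Add pairs of depth atoms that express $\dep(x')=\dep(x)$, $\dep(y')=\dep(y)$,
and $\dep(w)=\dep(w')=\dep(z)-c+1$. The four arcs form a directed cycle that
meets no other arc of $G$, and their guards are $w$ and $w'$. Given (A1),
condition (A2) thus says that this cycle is not contained in $G_{d(w)}(d)$.
This means $d(w)>\min(d(x),d(y))$, that is, $d(z)\ge\min(d(x),d(y))+c$. Hence
every admissible function solves the inequalities. Conversely, every solution
of the inequalities extends to an admissible function after a sufficiently
large shift. By Theorem~\ref{thm:rank} this is the first reduction.

Now let a rank system be given. For $d\colon V\to\{1,2,\dots\}$ let
$\beta_d(x,y)$ be the largest $t$ such that $G_t(d)$ contains a directed path
from $x$ to $y$, and let $\beta_d(x,y)=0$ if there is no such $t$. For an arc
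$(x,y)$ and $t\ge1$ we have $x\approx^d_t y$ exactly if $\beta_d(y,x)\ge t$.
Moreover, $g\approx^d_{d(g)}p$ implies $d(p)\ge d(g)$. For an order atom with
arc $(x,y)$, guard $g$, and partner $p$, condition (A2) is therefore equivalent
to
\begin{equation}\label{eq:beta}
d(g)\ge
\begin{cases}
\beta_d(y,x)+1&\text{if the atom is strict},\\
\min\bigl(\beta_d(y,x)+1,\ d(p)\bigr)&\text{if it is weak}.
\end{cases}
\end{equation}
Take unknowns $d(x)$ and $\mu(x,y)$ for all $x,y\in V$. Impose (A1), the
inequalities~\eqref{eq:beta} with $\mu$ in place of $\beta_d$, and
\[
\mu(x,x)\ge d(x),\qquad \mu(x,z)\ge\min\bigl(\mu(x,y),d(z)\bigr)
\]
for all $x\in V$ and all arcs $(y,z)$ of $G$. With one auxiliary unknown
$\nu\ge\mu(y,x)+1$ for each weak atom, all these inequalities have the required
form. An admissible $d$ yields a solution with $\mu=\beta_d$. Conversely, shift
a solution so that all unknowns are positive. Induction along paths gives
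$\mu\ge\beta_d$. Hence \eqref{eq:beta} holds and $d$ is admissible.
\end{proof}

\section{Concluding Remarks}

We have determined the complexity of satisfiability for conjunctive queries
over every set of axes. With labels, the tractable sets are the subsets of
four maximal ones, unless P equals NP, and every combination of a descendant
axis with a sibling axis is NP-complete. Without labels, or with several labels
per node, hardness requires the next-sibling axis. All other axes can be
expressed by preorder, postorder, and depth, and for such constraints a tree
can be read off from the least admissible depths.

Some questions remain. Corollary~\ref{cor:fpt} bounds the cost of a few
labels. We do not know whether a few $\Nx$-atoms are equally harmless, i.e.,
whether label-free satisfiability is fixed-parameter tractable in their number.
The queries in Section~\ref{sect:hard} have unbounded treewidth, and the
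classification may change for queries of bounded treewidth. Finally, it would
be of interest to know whether the $O(n^2m)$ bound of
Proposition~\ref{prop:time} can be lowered to the $O(nm)$ achieved in
\cite{BK:07} for descriptions without child and sibling relations.

\end{document}
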